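# Almost sure convergence under vanishing damping, and the fall of a rigid body in an ideal fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $x''+a(s)x'+\nabla f(x)=0$, where $a$ decreases to zero and $\int a=\infty$. For a coercive Morse function in any dimension, we prove that almost every solution converges to a local minimum. The same argument shows that almost every three-dimensional fall of a heavy body with three planes of symmetry in an ideal fluid ends broadside on. It also covers asymmetric bodies with weak coupling between rotation and translation. For $a=\alpha/s$, convergence of *all* bounded solutions holds for all $C^3$ Morse functions exactly when $\alpha\ge1$. The falling body corresponds to $\alpha=1/2$, and it can overturn infinitely often.

## 1. Introduction

Fedorov and García-Naranjo [1] determine the final motion of a sleigh in an ideal fluid. They absorb the fluid into a general inertia tensor and pass to a reduced system. This system is Hamiltonian up to a rescaling but does not preserve volume, so it has attractors although there is no friction. Its transitions are tanh–sech orbits whose scattering data can be computed exactly.

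We study two other problems with similar features, following [1] in allowing off-diagonal inertia terms for the falling body. The loss of volume determines what almost all solutions do. Exact scattering along a tanh–sech orbit produces the exceptions.

### 1.1. Vanishing damping

Let $a:[s_0,\infty)\to(0,\infty)$ be continuous and nonincreasing, with $a\to0$ and $\int a=\infty$. Consider
$$x''+a(s)x'+\nabla f(x)=0,\qquad x\in\mathbb R^n. \tag{1}$$
The choice $a=3/s$ gives the differential equation of Nesterov's method [2].

Cabot, Engler and Gadat [3] studied nonconvex $f$ with finitely many critical points. They proved that the energy tends to a critical value and that, if $a\ge c/(1+s)$, a Cesàro average of $x$ converges. In dimension one they proved that the data converging to a local minimum form an open dense set. I know of no such theorem for $n\ge2$.

Centre-stable manifold theorems, including the recent nonautonomous one [4], concern orbits that eventually stay near a saddle. They do not exclude orbits that leave and return forever, and we show that such orbits exist. The recent point convergence results [5, 6] assume convexity.

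Call a compact set $\Sigma$ of critical points a *well* if $f$ is constant on $\Sigma$ and strictly larger at all other nearby points. Call it a *saddle set* if the Hessian has the same number $k\ge1$ of negative eigenvalues at every point of $\Sigma$.

**Theorem 1.** Let $f\in C^2(\mathbb R^n)$, and let its critical set be a locally finite disjoint union of wells and saddle sets. For almost every initial condition in $\mathbb R^{2n}$, the solution of (1) is either unbounded, or satisfies $x'\to0$ and $\operatorname{dist}(x,\Sigma)\to0$ for one well $\Sigma$.

In particular, for a coercive Morse function, the data converging to a local minimum form an open set of full measure.

The condition $\int a=\infty$ is necessary. Without it, volume shrinks only by a bounded factor, so the data converging to a given point form a null set.

### 1.2. The falling body

Let $M$ and $p$ be the angular and linear impulses in the body frame. The kinetic energy of body and fluid is a positive definite form
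$$H(M,p)=\tfrac12M\cdot AM+M\cdot Bp+\tfrac12p\cdot Cp .$$
Let $Q\in SO(3)$ be the attitude, $\mathbf e$ the downward unit vector, and $\gamma=Q^T\mathbf e$. Normalize weight minus buoyancy to $1$. Kirchhoff's equations with gravity are
$$\dot M=M\times\omega+p\times H_p+\ell\times\gamma,\qquad \dot p=p\times\omega+\gamma,\qquad \dot Q=Q\hat\omega . \tag{2}$$
Here $\omega=H_M$, $\hat\omega v=\omega\times v$, and the constant vector $\ell$ gives the torque of weight and buoyancy. For a body with three orthogonal planes of symmetry, $B=0$, $\ell=0$, and $A,C$ are diagonal.

The problem of the final motion goes back to Chaplygin and Steklov; see the survey in [7]. Kozlov [8] proved that almost every *planar* fall ends broadside on. In [9] he treated bodies with three planes of symmetry in space. The survey [7] summarizes that work, without a quantifier, as saying that the axis of largest added mass tends to the vertical.

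As I recall these sources, what is proved there is asymptotic stability and convergence to some critical level, while the assertion for almost all motions is recorded in [10] as Kozlov's conjecture. I have not been able to consult [9, 10] again to check their wording. Theorem 2 proves that assertion and removes the symmetry assumption.

Put $N=\{(m,\gamma):|\gamma|=1,\ m\cdot\gamma=0\}$, and let $Z_{\min}$ be the set where $H|_N$ attains its minimum.

**Theorem 2.** Let $\ell$ be arbitrary. Assume either that $B=0$, or that $C$ has simple eigenvalues and $\|B\|$ is below a positive constant depending only on $A$ and $C$. Fix any initial spatial impulse $Qp$. Then, for almost every initial $(Q,M)$,
$$\operatorname{dist}\big((M/t,\gamma),Z_{\min}\big)\to0\qquad(t\to\infty).$$
If the initial impulse is vertical or zero, this also holds almost everywhere on each level of the integral $M\cdot\gamma$.

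For $B=0$, the theorem says that $\gamma$ approaches the lowest eigenspace of $C$. This is the eigenspace of largest added mass. In the second case, which is an open set of inertia tensors, $Z_{\min}$ consists of two opposite points, so $\gamma$ converges.

### 1.3. The exceptional solutions

**Theorem 3.**

(a) If $a=\alpha/s$ with $\alpha\ge1$ and $f$ is a $C^3$ Morse function, every bounded solution of (1) converges.

(b) If $a=\alpha/s$ with $0<\alpha<1$, then (1) has a bounded solution without a limit for the coercive Morse polynomial
$$f(x,y)=\tfrac12(x^4-x^2+y^2+x^2y^2).$$

(c) Let $B=0$, $\ell=0$, $A=\operatorname{diag}(a_i)$ and $C=\operatorname{diag}(c_i)$, with $c_1>c_2>c_3$. Suppose that
$$\kappa=\frac{a_2a_3}{a_1(c_2-c_3)}\left(\frac{c_2-c_3}{a_1}+\frac{c_3-c_1}{a_2}+\frac{c_1-c_2}{a_3}\right)$$
is not of the form $k(k+1)$ with $k\in\mathbb Z$. Then (2) has solutions for which $\gamma$ has no limit. After some time they perform infinitely many approximate half-turns about the first axis, with any prescribed sequence of senses.

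The excluded value $\kappa=0$ is Clebsch's integrable case.

"Almost every" always refers to positions and velocities together. No claim is made about the null set of motions starting from rest, about large $B$, or about discrete algorithms. Below, $K$ and $c$ denote positive constants that may change from line to line.

## 2. A trapping principle

Let $z'=V_s(z)$ be an equation on a manifold with a smooth volume. Assume that $V_s$ and $DV_s$ are continuous in $(s,z)$, and that $V_s\to V$ in $C^1_{\rm loc}$ as $s\to\infty$.

Call a compact set *leaky* if it has a neighbourhood $U$ such that, for all large $s$ and all $T\ge0$,
$$\operatorname{vol}\{z(s):\ z([s,s+T])\subset U\}\le Ke^{-cT}. \tag{3}$$
The next lemma is a variant of the volume estimates of Bowen and Ruelle [11].

**Lemma 4.** Let the phase space be open in a Euclidean space. Let $Z$ be a compact set of zeros of $V$. Suppose $DV(z)$ has the same number $k\ge1$ of eigenvalues with positive real part for every $z\in Z$. Then $Z$ is leaky.

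*Proof.* By compactness, the real parts of these $k$ eigenvalues are bounded away from zero. The other eigenvalues have real part at most zero. Hence the spectral projection $\Pi_z$ onto the unstable space is continuous on $Z$. Put
$$\mathcal C_z=\{v:|(1-\Pi_z)v|\le|\Pi_zv|\}.$$
For a large $\tau$ independent of $z$, the map $L_z=e^{\tau DV(z)}$ expands $\mathcal C_z$ by a factor at least $4$ and sends it into the cone of half the aperture. So there is $\varepsilon>0$ such that, whenever $\|L-L_z\|\le\varepsilon$ and $z,\tilde z\in Z$ satisfy $|\tilde z-z|\le\varepsilon$,
$$L\mathcal C_z\subset\mathcal C_{\tilde z},\qquad |Lv|\ge2|v|\quad(v\in\mathcal C_z). \tag{4}$$

Let $\Phi_s$ be the flow map from time $s$ to time $s+\tau$. Choose $\delta<\varepsilon/6$ so that $\|D\Phi_s-L_z\|\le\varepsilon$ on the ball $B(z,3\delta)$, for all $z\in Z$ and all large $s$. Choose a $\delta$-net $z_1,\dots,z_J$ in $Z$ and an integer $q$ with $J\le2^{q/2}$. Since $V$ vanishes on $Z$, there is a neighbourhood $U$, within distance $\delta$ of $Z$, on which $|V_s|\le\delta/(q\tau)$ for large $s$.

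Consider a solution that stays in $U$ for $j$ consecutive blocks of duration $q\tau$. During each block it stays in one ball $B(z_i,3\delta)$. There are at most $J^j$ itineraries of balls, and consecutive centres are within $6\delta$ of each other.

Take two solutions with the same itinerary, whose initial difference $v$ lies in the cone of the first centre. Each step of length $\tau$ multiplies their difference by an average of $D\Phi_s$ along a segment in the current ball. By (4), $2^{jq}|v|\le6\delta$.

Thus the initial points with a given itinerary meet each line in a fixed unstable direction in a set of diameter at most $6\delta\,2^{-jq}$. By Fubini's theorem their volume is at most $K2^{-jq}$. Summing over itineraries gives $K2^{-jq/2}$, which proves (3). ∎

The lemma also holds on a manifold whose product with some $\mathbb R^j$ is diffeomorphic to an open Euclidean set: add $j$ constant variables. This covers $N$ and $SO(3)\times\mathbb R^3$.

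Write $I(s)=\int_{s_0}^sa$.

**Proposition 5.** Suppose the flow map from $s_0$ to $s$ has Jacobian at least $e^{-dI(s)}$, for a constant $d\ge0$. Let $Z_1,\dots,Z_k$ be disjoint leaky sets. Then only a null set of initial points have solutions satisfying
$$\int^\infty a(s)\,\mathbf 1[z(s)\notin W]\,ds<\infty\quad\text{for every neighbourhood $W$ of }\textstyle\bigcup Z_j. \tag{5}$$

*Proof.* Choose open neighbourhoods $U_j$ with disjoint compact closures that satisfy (3) with common constants. Choose smaller neighbourhoods $W_j$ with $\overline{W_j}\subset U_j$. Travelling between $W_j$ and the complement of $U_j$ takes at least a fixed time $\tau_0>0$.

Put $T(s)=(d+1)I(s)/c$, with $c$ from (3). We use only times so large that $T\ge\tau_0$ and $T'\le1/2$. Note that $s-T(s)\to\infty$.

Call a time $s$ *quiet* for a solution if the solution stays in a single $U_j$ throughout $[s-T(s),s]$. The initial points for which a given large $s$ is quiet have volume at most
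$$e^{dI(s)}Ke^{-cT(s)}=Ke^{-I(s)}.$$
Since $\int ae^{-I}<\infty$, Tonelli's theorem gives
$$\int_{\rm quiet}a(s)\,ds<\infty\quad\text{for almost every solution.} \tag{6}$$

We show that (5) and (6) cannot both hold. Let $\chi(r)=\mathbf 1[z(r)\notin\bigcup W_j]$. If $s$ is not quiet, then during $[s-T(s),s]$ the solution either avoids every $W_j$ or crosses some $U_j\setminus W_j$. In both cases
$$\int_{s-T(s)}^s\chi(r)\,dr\ge\tau_0 .$$
Multiply by $a(s)/T(s)$ and integrate over the non-quiet times. The function $a/T$ is nonincreasing. Also, $s-T(s)\le r\le s$ implies $s-r\le2T(r)$, because $T'\le1/2$. Exchanging the integrals gives
$$\tau_0\int_{\text{not quiet}}\frac aT\,ds\le2\int a(r)\chi(r)\,dr .$$
Together with (5) and (6), this gives $\int^\infty a/I<\infty$. But $a/I=(\log I)'$ and $I\to\infty$, a contradiction. ∎

## 3. Proof of Theorem 1

Put $v=x'$ and $E=\frac12|v|^2+f(x)$. The flow in $(x,v)$ has Jacobian $e^{-nI}$. For each saddle set $\Sigma$, Lemma 4 shows that $\Sigma\times\{0\}$ is leaky.

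Consider a solution with $x$ bounded. Since $E'=-a|v|^2$, the velocity is bounded, $E$ converges, and $\int a|v|^2<\infty$. The bounded function $F=v\cdot\nabla f$ satisfies
$$F'\le-\tfrac12|\nabla f|^2+K|v|^2.$$
The integrals $\int_{s_0}^s aF'$ are bounded because $a$ is monotone. Hence
$$\int^\infty a\,\big(|v|^2+|\nabla f(x)|^2\big)\,ds<\infty. \tag{7}$$
In particular, the $\omega$-limit set contains an equilibrium. This limit set is connected and lies in one level of $E$.

Suppose it meets $\Sigma\times\{0\}$ for a well $\Sigma$. That set is open and closed in its energy level, so it contains the whole limit set. This is the desired conclusion.

Otherwise, all equilibria in the limit set belong to finitely many saddle sets, and (7) implies (5) for those sets. There are countably many finite families of saddle sets. By Proposition 5, this case occurs only for a null set of data.

Finally, let $f$ be coercive and Morse, so that all solutions are bounded. Each local minimum has a bounded open neighbourhood in phase space that is a component of a sublevel set of $E$ and contains no other equilibrium. A solution entering it stays there and, by the argument above, converges to that minimum. This proves openness. ∎

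## 4. Proof of Theorem 2

### 4.1. Reduction

Equation (2) gives $\frac d{dt}(Qp)=\mathbf e$. After a shift of time, $Qp=P+t\mathbf e$ with a fixed $P\perp\mathbf e$. The variables $(Q,M)$ then obey Hamilton's equations with the time-dependent Hamiltonian $H(M,Q^T(P+t\mathbf e))-\ell\cdot\gamma$. Their flow preserves $dQ\,dM$. It exists for all $t$, because $|\dot H|\le K\sqrt H$. We may therefore prescribe data at $t=1$.

Set
$$s=t^2/2,\qquad a=\frac1{2s},\qquad m=M/t,\qquad u=p/t,$$
and write $w=Am+Bu$ and $v=B^Tm+Cu$. Then $u=\gamma+O(s^{-1/2})$, and
$$\begin{aligned}m'&=m\times w+u\times v-a(m-\ell\times\gamma),\\ u'&=u\times w-a(u-\gamma),\qquad Q'=Q\hat w.\end{aligned} \tag{8}$$
The flow in $(Q,m)$ has Jacobian $t^{-3}=e^{-3I(s)}$, and its vector field converges in $C^1_{\rm loc}$. The limit projects to Kirchhoff's field
$$V:\qquad m'=m\times H_m+\gamma\times H_\gamma,\qquad\gamma'=\gamma\times H_m,\qquad H=H(m,\gamma).$$
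This field preserves $m\cdot\gamma$. On $N\cong T^*S^2$ it is the Hamiltonian field of $H|_N$. Its zero set $Z\subset N$ is therefore the critical set of $H|_N$.

### 4.2. A virial function

**Lemma 6.** There is a smooth function $F$ on $N$ such that $G=m\cdot H_m+VF$ is nonnegative and vanishes exactly on $Z$. Moreover, $Z\setminus Z_{\min}$ is a finite disjoint union of compact sets $Z_j$ that satisfy the spectral hypothesis of Lemma 4. If $B\ne0$, these sets are points.

*Proof.* For any $F$, the function $G$ vanishes on $Z$, because there $H_m\parallel\gamma$ and $m\perp\gamma$.

First let $B=0$, and take $F_0=\varepsilon\,m\cdot(\gamma\times C\gamma)$. Then
$$VF_0=\varepsilon|\gamma\times C\gamma|^2+O(\varepsilon|m|^2).$$
For small $\varepsilon$, the corresponding function $G_0$ satisfies
$$G_0\ge c\big(|m|^2+|\gamma\times C\gamma|^2\big). \tag{9}$$
So $Z$ consists of the points $(0,\gamma_0)$ with $C\gamma_0=\mu\gamma_0$. Group them by the eigenvalue $\mu$. The linearization on $\gamma_0^\perp$ is
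$$\zeta''=-A^\sharp(C-\mu)\zeta,\qquad \zeta\cdot A^\sharp\zeta=(\gamma_0\times\zeta)\cdot A(\gamma_0\times\zeta).$$
The symmetric operator $A^\sharp$ is positive definite. Hence the number of unstable eigenvalues equals the number of eigenvalues of $C$ below $\mu$. It is constant on each group and positive off $Z_{\min}$.

Now let $C$ be simple and $B$ small. At $B=0$ there are six zeros, all with invertible linearization. They continue to zeros $z_j$ of $V$, and four of these remain linearly unstable.

The function $\tilde G=m\cdot H_m+VF_0$ vanishes at $z_j$, and $d\tilde G(z_j)=O(\|B\|)$. Choose $F_1$, supported in $\{|m|<1\}$ and of $C^3$ norm $O(\|B\|)$, such that
$$dF_1(z_j)\circ DV(z_j)=-d\tilde G(z_j).$$
Take $F=F_0+F_1$. Then $G$ and $dG$ vanish at each $z_j$.

On $\{|m|\le1\}$, the function $G$ is $C^2$-close to $G_0$, whose zeros are nondegenerate minima by (9). Hence $G>0$ there, except at the six points. On $\{|m|\ge1\}$ we have $G\ge c|m|^2-K\|B\||m|>0$. Thus $Z$ consists of the six points. Since $H$ is even, both continuations of the two minima are global minima. ∎

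### 4.3. Dissipation

Put $E=H(m,u)$. From (8),
$$E'=-a\big[m\cdot w-w\cdot(\ell\times\gamma)+v\cdot(u-\gamma)\big]\le-a(2E-K\sqrt E).$$
So every solution of (8) is bounded. Next,
$$(m\cdot u)'=-a\,m\cdot u+O(s^{-3/2}),$$
which gives $m\cdot\gamma=O(s^{-1/2}\log s)$. Therefore the projection $z=(m-(m\cdot\gamma)\gamma,\gamma)\in N$ satisfies $z'=V(z)+O(s^{-1/3})$.

Since $w\cdot(\ell\times\gamma)=(\ell\cdot\gamma)'$, we obtain
$$\big[E-a\,\ell\cdot\gamma-aF(z)\big]'=-aG(z)+O(s^{-4/3}).$$
The error is integrable and the bracket is bounded. Hence $H(z(s))$ converges and $\int aG(z)<\infty$.

If the limit is $\min H|_N$, then $z$ approaches $Z_{\min}$, as claimed. Otherwise $z$ eventually stays away from $Z_{\min}$. Then $(Q,m)$ satisfies (5) for the compact sets
$$\tilde Z_j=\{(Q,m):(m,Q^T\mathbf e)\in Z_j\}.$$
By Proposition 5, it remains to show that these sets are leaky.

On $Z_j$ we have $H_m=\Omega_j\gamma$ for a constant $\Omega_j$, which is zero if $B=0$. Replace $Q$ by $\exp(-s\Omega_j\hat{\mathbf e})Q$. This change preserves the volume, the variables $(m,\gamma)$, and the $C^1_{\rm loc}$ convergence of the vector field.

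The new limit field vanishes on $\tilde Z_j$. Its eigenvalues there are those of $V|_N$ together with two zeros. One zero comes from rotation about $\mathbf e$, and the other from the integral $m\cdot\gamma$. Lemma 4 now gives (3). We may shrink $U$ to be invariant under rotation about $\mathbf e$, so (3) also holds in the original variables. This proves the first assertion.

If $P=0$, fix the value of the integral $M\cdot\gamma$. Then $z$ obeys a closed equation on $N$ whose field tends to $V$. The unscaled flow preserves the standard volume on this level, so the flow of $z$ has Jacobian $t^{-2}=e^{-2I}$. Apply Lemma 4 and Proposition 5 directly to the sets $Z_j\subset N$. ∎

## 5. Proof of Theorem 3(a)

Fix a bounded solution. Let $E_\infty$ be its limiting energy, and put $\mathcal E=E-E_\infty\ge0$. The closure of the orbit contains finitely many equilibria of energy $E_\infty$. All balls below are balls in phase space centred at these equilibria.

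Near one of them, use centred orthogonal coordinates $z=(x,v)$ in which
$$f-E_\infty=f_+(x_+)-f_-(x_-)+O(|x|^3),$$
with $f_\pm$ positive definite quadratic forms. Put $F=-\frac12x_+\cdot v_+$ and $D=\frac12|v_-|^2+f_-$. Direct differentiation gives
$$\mathcal E-|v|^2=F'-D+O(|z|^3+s^{-3}).$$
Also $\mathcal E+2D\ge c|z|^2$, so $|z|^3\le K(\mathcal E^{3/2}+D^{3/2})$. In disjoint balls of a sufficiently small radius $r$, we therefore have
$$\mathcal E-K_1\mathcal E^{3/2}-|v|^2\le F'+Ks^{-3}. \tag{10}$$

Let $\psi(\mathcal E)=\mathcal E+4K_1\mathcal E^{3/2}$ and $\Lambda=s\psi(\mathcal E)\ge0$. For large $s$, the function $\psi'(\mathcal E(s))$ is monotone with values in $[1,2]$, and $\psi\le\psi'\cdot(\mathcal E-K_1\mathcal E^{3/2})$. Since $\alpha\ge1$,
$$\Lambda'=\psi-\alpha\psi'|v|^2\le\psi'\cdot\big(\mathcal E-K_1\mathcal E^{3/2}-|v|^2\big). \tag{11}$$

Let $\tau>0$ be a lower bound for the time needed to pass from radius $r/2$ to radius $r$. For each $\delta>0$ there is $c_\delta>0$ such that $\int|v|^2\ge c_\delta$ on every sufficiently late interval of length $\tau$ spent outside the open $\delta$-balls. Otherwise, a limit of such pieces would solve the undamped equation with $v\equiv0$ and energy $E_\infty$, and so would be one of the centres.

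Since $\mathcal E\to0$, it follows from (11) that on any late interval of length at least $\tau$ outside the open $\delta$-balls,
$$\Lambda\ \text{decreases by at least}\ \tfrac12\int|v|^2. \tag{12}$$
As $\Lambda\ge0$, the solution cannot remain outside these balls forever.

Suppose the solution does not eventually stay in one $r$-ball, and take $\delta<r/2$. Split late times into alternating *visits* and *gaps*. A visit starts on reaching a closed $\delta$-ball. It ends at the last time in that ball before the solution next reaches radius $r$. The following gap lasts until the next visit. There are infinitely many of each.

Each gap contains a passage from radius $r/2$ to radius $r$. By (12), it lowers $\Lambda$ by at least $c_{r/2}/2$.

On a visit, combine (10) and (11) and integrate $\psi'F'$ by parts. The increase of $\Lambda$ is at most
$$K\delta^2+K\operatorname{Var}\psi'(\mathcal E)+K\int s^{-3}ds,$$
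with $K$ independent of $\delta$. The last two terms have a finite sum over all visits. Choosing $K\delta^2<c_{r/2}/4$ forces $\Lambda\to-\infty$, a contradiction.

So the solution eventually stays in one $r$-ball. Since $r$ can be arbitrarily small, it converges. ∎

## 6. Proof of Theorem 3(b) and (c)

Near a saddle, a transverse oscillation keeps energy of order about $s^{-\alpha}$. An excursion along the separatrix dissipates only $O(1/s)$. For $\alpha<1$, the oscillation can supply this energy, provided that scattering transfers energy between the two modes. Scattering at conservative saddle-centre loops is classical [12, 13].

### 6.1. Exact scattering

We compute the scattering by monodromy, as was done for the Suslov problem in [14]. Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $\lambda,\Omega>0$.

**Lemma 7.** Consider $Y'=\mathcal P(\tanh\lambda s)Y$, where $\mathcal P$ is a real traceless $2\times2$ matrix polynomial with $\mathcal P(\pm1)=\Omega J$. Suppose the monodromy around $s=i\pi/(2\lambda)$ has trace $2\cos2\pi\nu$. Then the norm of the propagator $\Psi(s_2,s_1)$ tends to a limit $\sigma\ge1$ as $s_1\to-\infty$ and $s_2\to+\infty$, and
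$$(\sigma-\sigma^{-1})^2=\frac{4\sin^2\pi\nu}{\sinh^2(\pi\Omega/\lambda)}. \tag{13}$$
In particular, $\sigma>1$ unless $\nu\in\mathbb Z$.

*Proof.* The coefficient matrix tends exponentially to $\Omega J$. Hence there are unique fundamental matrices $F_\pm$ on $\pm\operatorname{Re}s>0$ that are asymptotic to $e^{s\Omega J}$ in horizontal strips. Continued along the real axis, they satisfy $F_-=F_+S$ with $S\in SL_2(\mathbb R)$. Since $e^{s\Omega J}$ is a rotation for real $s$, the limit is $\sigma=\|S\|$.

Put $\beta=\pi\Omega/\lambda$. Periodicity of the coefficients gives
$$F_\pm(s+i\pi/\lambda)=F_\pm(s)D,\qquad D=\cosh\beta+iJ\sinh\beta .$$
Continuing $F_-$ around a rectangle of height $\pi/\lambda$ gives the monodromy $D^{-1}S^{-1}DS$. Since $JS^{-1}J=-S^T$, its trace is
$$2\cosh^2\beta-\sinh^2\beta\,\operatorname{tr}(S^TS)=2-(\sigma-\sigma^{-1})^2\sinh^2\beta.$$
Equating this with $2\cos2\pi\nu$ proves (13). ∎

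### 6.2. Shooting

Write $X=(x,\xi)$ and $Y=(y,\eta)$, where $x$ is real or an angle. Let $H(X,Y)$ be analytic and even in each of $X$ and $Y$, with
$$\begin{aligned}H_0(X):=H(X,0)&=\tfrac\lambda2(\xi^2-x^2)+O(x^4),\\ H_1(Y):=H(0,Y)&=\tfrac\Omega2(\eta^2+y^2)+O(y^4).\end{aligned}$$
Assume that the two unstable separatrices $\pm\Gamma$ of $H_0$ are homoclinic to $X=0$, with $\Gamma$ leaving towards $x>0$. Consider
$$x'=H_\xi,\quad \xi'=-H_x-\frac\alpha s\xi,\qquad y'=H_\eta,\quad\eta'=-H_y-\frac\alpha s\eta . \tag{14}$$
Let $\Psi$ be the propagator of the undamped linearized $Y$-equation along $\Gamma$.

**Proposition 8.** Suppose $0<\alpha<1$ and $\|\Psi(s_2,s_1)\|\to\sigma>1$ as in Lemma 7. For every sequence of signs $\epsilon_k$, equation (14) has a bounded solution that makes infinitely many excursions from a small box around the origin. Its $k$-th excursion stays within $1/k$ of $\epsilon_k\Gamma\times\{0\}$ and follows that loop back to the box. In particular, the solution has no limit.

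*Proof.* In this proof put $p=x+\xi$ and $q=x-\xi$. Use the box $|p|,|q|,|Y|\le\delta$ and times $s\ge\delta^{-2}$. The constants in Steps 1 and 2 do not depend on the small number $\delta$.

An *entry* is a state with $|q|=\delta$, $|p|\le\delta/2$ and $0<|Y|\le\delta/2$. Since $\{Y=0\}$ is invariant, $Y$ never vanishes afterwards.

**Step 1: passage through the box.** By evenness, every monomial of $H-H_0-H_1$ has degree at least two in each of $X$ and $Y$. In the box, therefore,
$$p'=\lambda p+O(\delta^2|X|),\qquad q'=-\lambda q+O(\delta^2|X|).$$
In particular, $p^2-q^2$ is strictly increasing.

After an entry at time $s_{\rm in}$, the quantity $|q|$ decays at rate at least $\lambda/2$ until the time $s_*$ when $|p|=|q|$. Afterwards $|p|$ grows at rate at least $\lambda/2$, until a transversal exit through $p=\pm\delta$ at time $s_{\rm out}$. On these two phases, respectively,
$$|X|\le\delta e^{-\lambda(s-s_{\rm in})/2},\qquad |X|\le\delta e^{-\lambda(s_{\rm out}-s)/2}. \tag{15}$$
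We say that the entry has *type* $\pm$ according to the exit side, and type $0$ if $s_*=\infty$. Types $+$ and $-$ are open conditions, and $s_{\rm out}$ is continuous on them.

Write $Y=|Y|(\cos\varphi,-\sin\varphi)$. Then $\varphi'=\Omega+O(\delta^2)$, and
$$(\log H_1)'=-\frac\alpha s\,\frac{\Omega\eta^2}{H_1}+O(|X|^2).$$
By (15), $H_1$ grows by a factor at most $1+O(\delta^2)$. So the solution cannot leave through $|Y|=\delta$. Moreover,
$$\frac{\Omega\eta^2}{H_1}=1-\frac{(\sin2\varphi)'}{2\Omega}+O(\delta^2).$$
Integration by parts gives, throughout the passage,
$$\log\frac{|Y(s)|^2}{|Y(s_{\rm in})|^2}=-\big(\alpha+O(\delta^2)\big)\log\frac s{s_{\rm in}}+O(1). \tag{16}$$

**Step 2: a test for the type.** Put $\rho=|Y|^2+1/s$. In the box, $H_0'=O(|X|^2\rho)$ and $(\log\rho)'=O(\delta^2)$. By (15),
$$\begin{aligned}|H_0(s)-H_0(s_{\rm in})|&\le K_0\delta^2\rho(s_{\rm in})\quad(s_{\rm in}\le s\le s_*),\\ |H_0(s_{\rm out})-H_0(s_*)|&\le K_0\delta^2\rho(s_{\rm out}).\end{aligned} \tag{17}$$
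For type $0$ we have $H_0\to0$. For the other types, $H_0(s_*)$ has the sign of $-pq$, because $H_0=-\frac\lambda2pq+O(|X|^4)$. Hence
$$\text{an entry with }|H_0|>K_0\delta^2\rho\text{ has type }-\operatorname{sign}(qH_0). \tag{18}$$

**Step 3: induction.** Call a compact interval of initial data *admissible* if its solutions have entries at a continuously varying time, with opposite nonzero types at the two endpoints. By (18), the segment
$$s=\delta^{-2},\qquad q=\delta,\qquad|p|\le\delta/2,\qquad Y=(\delta/2,0)$$
is admissible.

Take an admissible interval and a sign $\epsilon$. Move from the endpoint of type $\epsilon$ to the first parameter $\theta_0$ that is not of this type. By openness, $\theta_0$ has type $0$. Let $\theta\to\theta_0$ from the side of type $\epsilon$, and write $Y_o=Y(s_{\rm out})$.

By continuous dependence, $s_{\rm out}\to\infty$. Since $0<\alpha<1$ and $\delta$ is small, (16) gives
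$$Y_o\to0,\qquad s_{\rm out}|Y_o|^2\to\infty. \tag{19}$$
The angle $\varphi(s_{\rm out})$ tends continuously to infinity. Thus $Y_o$ takes every direction at parameters arbitrarily close to $\theta_0$.

By (15), $H_0(s_*)$ is exponentially small in $s_{\rm out}$. Then (17) and (19) give $H_0(s_{\rm out})=O(\delta^2)|Y_o|^2$. On the exit side, $H_0$ has a single zero, which lies on $\epsilon\Gamma$. The exit point therefore tends to that point of $\epsilon\Gamma$.

By continuous dependence, the solution follows $\epsilon\Gamma$ and makes a new transversal entry after a bounded time. At the new entry,
$$Y=\Psi_\delta Y_o+o(|Y_o|),$$
where $\Psi_\delta$ is the propagator along this outer arc of $\Gamma$. Its determinant is $1$, so its singular values tend to $\sigma$ and $\sigma^{-1}$ as $\delta\to0$.

Along the outer arc, $H$ changes by $O_\delta(1/s_{\rm out})$, which is $o(|Y_o|^2)$ by (19). In the box, $H=H_0+\frac\Omega2|Y|^2(1+O(\delta^2))$. At the new entry we therefore have
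$$H_0=\tfrac\Omega2\big(|Y_o|^2-|\Psi_\delta Y_o|^2\big)+\big(O(\delta^2)+o(1)\big)|Y_o|^2,\qquad\rho\le K|Y_o|^2.$$
The constants here are independent of $\delta$ and of the admissible interval.

Fix $\delta$ small once and for all. Choose two parameters near $\theta_0$ at which $Y_o$ points along the two singular directions of $\Psi_\delta$. Their new entries have the same $q$, satisfy the inequality in (18), and have opposite signs of $H_0$. The interval between them is admissible for the new entry. All its solutions follow $\epsilon\Gamma$ as closely as we wish.

Repeat this with $\epsilon=\epsilon_1,\epsilon_2,\dots$. A point common to the nested compact intervals gives the required solution. ∎

### 6.3. The polynomial

For the function in (b), take $H=\frac12(\xi^2+\eta^2)+f$. The separatrix is $x=\operatorname{sech}s$, and the transverse equation is
$$y''+(1+\operatorname{sech}^2s)y=0.$$
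Its exponents at $i\pi/2$ are $-\nu$ and $1+\nu$, where $\nu(\nu+1)=1$. Since $\nu\notin\mathbb Z$, Lemma 7 and Proposition 8 prove (b). ∎

### 6.4. The body

Take $P=0$ and $M\cdot\gamma=0$. Use the canonical spherical coordinates on $N$:
$$\gamma=(\sin y,\ \cos y\cos x,\ \cos y\sin x),$$
$$m=(-\xi,\ \ \xi\tan y\cos x-\eta\sin x,\ \ \xi\tan y\sin x+\eta\cos x).$$
Then (8) becomes (14) with $\alpha=1/2$ and, after subtracting a constant,
$$H=\tfrac12m\cdot Am+\tfrac12(c_1-c_2)\sin^2y-\tfrac12(c_2-c_3)\cos^2y\sin^2x .$$
Take $x$ modulo $\pi$. After canonical rescalings of $X$ and $Y$, this Hamiltonian has the form required in §6.2, with
$$\lambda^2=a_1(c_2-c_3),\qquad\Omega^2=a_3(c_1-c_2).$$
The separatrix $\Gamma$ is the half-turn
$$\gamma=(0,-\tanh\lambda s,\ \operatorname{sech}\lambda s),\qquad m=\Big(-\frac\lambda{a_1}\operatorname{sech}\lambda s,\ 0,\ 0\Big),$$
and $-\Gamma$ is the half-turn in the opposite sense. Along $\Gamma$, the part of $H$ quadratic in $Y$ is polynomial in $\tanh\lambda s$. So Lemma 7 applies once we know the monodromy.

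In the variables $(\gamma_1,m_2,m_3)$, the transverse linearization is
$$\begin{aligned}\gamma_1'&=-a_2\gamma_3m_2+a_3\gamma_2m_3,\\ m_2'&=(c_1-c_3)\gamma_3\gamma_1+(a_1-a_3)m_1m_3,\\ m_3'&=(c_2-c_1)\gamma_2\gamma_1+(a_2-a_1)m_1m_2.\end{aligned}$$
It has a simple pole at $i\pi/(2\lambda)$, with residue
$$R=\begin{pmatrix}0&ia_2/\lambda&-a_3/\lambda\\ -i(c_1-c_3)/\lambda&0&i(a_1-a_3)/a_1\\ (c_1-c_2)/\lambda&i(a_2-a_1)/a_1&0\end{pmatrix}.$$
The row $(i/a_1,-1/\lambda,-i/\lambda)$ is a left eigenvector with eigenvalue $1$. Also $\operatorname{tr}R=0$, and
$$\tfrac12\operatorname{tr}R^2=\frac{a_2(c_1-c_3)-a_3(c_1-c_2)}{\lambda^2}-\frac{(a_1-a_3)(a_2-a_1)}{a_1^2}=1+\kappa .$$
Hence the eigenvalues of $R$ are $1$, $\nu$ and $-1-\nu$, where $\nu(\nu+1)=\kappa$.

At a simple pole, the monodromy has the same eigenvalues as $e^{2\pi iR}$ [15, Ch. 4]. Its trace is therefore $1+2\cos2\pi\nu$.

Up to a single-valued change of variables, the $Y$-equation is the restriction of this system to the zero level of the linear integral $m_1\gamma_1+\gamma_2m_2+\gamma_3m_3$. That integral has single-valued coefficients, so the monodromy acts trivially on the quotient. The monodromy of the $Y$-equation thus has trace $2\cos2\pi\nu$.

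By hypothesis $\nu\notin\mathbb Z$. Lemma 7 gives $\sigma>1$, and Proposition 8 proves (c). ∎
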